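# The exact convergence factor of parareal algorithms with BDF fine propagators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the convergence factor $\rho(J)$ of the parareal algorithm whose fine propagator is the $q$-step backward differentiation formula (BDF), for all $2\le q\le 6$ and every coarsening factor $J\ge q$. The analysis covers semilinear parabolic equations with a sectorial operator, a Lipschitz nonlinearity and nonsmooth data. The nonlinearity affects only the constant in the error estimate, and a lower bound shows that $\rho(J)$ cannot be reduced. For the two known corrections of the starting values we prove $\rho(J)=\gamma_{\rm lin}+c_*/J+o(1/J)$, where $\gamma_{\rm lin}$ is the factor of the plain parareal algorithm and $c_*$ is explicit. We also propose a correction that needs one coarse solve per interval and satisfies $\rho(J)=\gamma_{\rm lin}+O(J^{-q})$.

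## 1. Introduction

The parareal algorithm of Lions, Maday and Turinici [14] solves an evolution equation by combining a cheap sequential coarse propagator (CP) with an accurate fine propagator (FP) that runs in parallel. For linear parabolic problems and an exact FP, Gander and Vandewalle [9] proved linear convergence with a factor $\gamma_{\rm lin}$ determined by the CP. Tight bounds for single-step propagators are given in [15], and high-order single-step FPs are studied in [16]. The design of good CPs is the subject of [11, 13].

A multistep FP needs several starting values on each coarse interval, and all of them must be corrected. For multigrid reduction in time this was considered in [6]. Ait-Ameur, Maday and Tajchman [2] introduced a correction for the parareal algorithm, called Type (I) below, which was analyzed for ordinary differential equations in [1].

The work closest to ours is that of Akrivis, Lin and Zhou [3], who introduced a second correction, Type (II). They treat the two-step method BDF2, a linear self-adjoint problem and a CP with positive stability function. They bound the error of the $k$-th iterate by a multiple of $\gamma^\dagger(J)^{k/2}$ times a sum of earlier errors over all coarse intervals. Here $\gamma^\dagger(J)$ is obtained from a $3\times3$ majorant matrix, and they show that $|\gamma^\dagger(J)-\gamma_{\rm lin}^2|\le C/J$. They leave higher-order BDF methods and nonlinear problems open. For semilinear problems with an exact FP, Li, Lin, Wu and Zhou [12] have since obtained the factor $\gamma_{\rm lin}+C\Delta T|\ln\Delta T|$, where $\Delta T$ is the coarse step. They assume $H^2$ initial data and a smooth bounded nonlinearity.

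In this work we treat both problems left open in [3], and we replace the majorant by the exact factor. Suppose that $\gamma_{\rm lin}<1$ and that $J$ exceeds a threshold depending only on the two schemes and the sector of the operator. For every $q\le 6$ we prove
$$
\max_n\|\mathbf U_n^k-\mathbf U_n\|\le Ce^{CLT}\rho(J)^k\Big(\|\mathbf U_0\|+T\sup_t\|f(t,0)\|\Big),
$$
where $\mathbf U_n$ is the fine solution and $L$ is the Lipschitz constant of the nonlinearity $f$. The constant $C$ does not depend on $k$, $J$, the step sizes or the number of coarse intervals. For arbitrary $J\ge q$, every rate larger than $\rho(J)$ is admissible (Theorem 3.4) and no smaller rate is (Theorem 3.6). The stability function of the CP may change sign, and the operator need not be self-adjoint. For the plain parareal algorithm the same proof gives exactly the factor $\gamma_{\rm lin}$, without the additional term of [12] (Corollary 3.5). Theorem 4.3 describes $\rho(J)$ for large $J$.

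Symbols of the iteration matrix are standard in the analysis of parallel-in-time methods [5, 15], and generating functions in the time index were used in [7, 8]. We take a generating function in the *iteration* index and measure it in $L^2$ on a circle. Convergence then becomes the stability of a family of one-step schemes, and a Lipschitz term is absorbed by Gronwall's inequality. The stability follows from a resolvent argument in the spirit of the Kreiss matrix theorem.

Section 2 describes the algorithm. Section 3 contains the upper and lower error bounds. Section 4 compares $\rho(J)$ with $\gamma_{\rm lin}$, and Section 5 discusses consequences. Throughout, $|\cdot|$ is the Euclidean or spectral norm, $\operatorname{spr}$ is the spectral radius, $\mathbf 1=(1,\dots,1)^\top$, and $\mathbf e_0,\dots,\mathbf e_{q-1}$ are the coordinate vectors of $\mathbb C^q$.

## 2. Multistep variant of the parareal algorithm

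Let $H$ be a complex Hilbert space. We consider
$$
u'(t)+Au(t)=f(t,u(t)),\quad 0<t<T,\qquad u(0)=u_0\in H. \tag{2.1}
$$
Real problems are included by complexification, with the nonlinearity $f(t,\operatorname{Re}v)$.

Fix $q\in\{2,\dots,6\}$. The BDF$q$ method is generated by
$$
\alpha(\zeta)=\sum_{j=1}^q\frac{(1-\zeta)^j}{j}=\sum_{j=0}^q\alpha_j\zeta^j .
$$
We use two classical facts [10, Chapter V]. First, $\zeta=1$ is a simple zero of $\alpha$, and the other zeros lie in $|\zeta|>1$. Second, $\alpha(\zeta)+z\ne0$ if $|\zeta|\le1$, $z\neq0$ and $|\arg z|<\vartheta_q$. The angles are $\vartheta_q\approx 90^\circ, 86.0^\circ, 73.4^\circ, 51.8^\circ, 17.8^\circ$ for $q=2,\dots,6$.

Fix $0\le\vartheta<\vartheta_q$, and put $\Sigma=\{z:|\arg z|\le\vartheta\}\cup\{0\}$ and $\overline\Sigma=\Sigma\cup\{\infty\}$.

**Assumption 1.** The operator $A$ is closed and densely defined, $I+A$ is onto, and the numerical range of $A$ lies in $\Sigma$. The map $f:[0,T]\times H\to H$ is continuous and $\|f(t,v)-f(t,w)\|\le L\|v-w\|$. We write $f_0=\max_t\|f(t,0)\|$.

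For $\vartheta=0$ this means that $A$ is self-adjoint and nonnegative. By a theorem of Crouzeix and Delyon [4], every rational function $r$ that is bounded on $\Sigma$ satisfies $\|r(A)\|\le(2+2/\sqrt3)\sup_\Sigma|r|$. Applying this entrywise to a $q\times q$ matrix $\Lambda$ of such functions gives
$$
\|\Lambda(\tau A)\|_{H^q\to H^q}\le C\sup_{z\in\Sigma}|\Lambda(z)|,\qquad \tau>0. \tag{2.2}
$$
We denote $\Lambda(z)$ and $\Lambda(\tau A)$ by the same letter.

**Assumption 2.** The CP has the form $G(t+h,t,v)=R(hA)v+h\chi(t,h,v)$, where:

1. $R$ is a real rational function with $R(0)=1$, $R'(0)=-1$ and $|R(s)|<1$ on $\overline\Sigma\setminus\{0\}$;
2. $\|\chi(t,h,v)-\chi(t,h,w)\|\le C_GL\|v-w\|$ and $\|\chi(t,h,0)\|\le C_Gf_0$.

Condition 2 holds for linearly implicit schemes such as those of [12]. When $Lh$ is small, it also holds for implicit Runge–Kutta methods whose internal stability functions are bounded on $\Sigma$. Unless stated otherwise, the positive constants $C$ and $c$ depend only on $q$, $\vartheta$, $R$ and $C_G$.

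Let $\omega(s)=\min\{1,|s|\}$. Taylor expansion at $0$ and compactness give
$$
1-|R(s)|\ge c\,\omega(s),\qquad s\in\Sigma. \tag{2.3}
$$
The convergence function and convergence factor of the plain parareal algorithm are
$$
\gamma(s)=\frac{|e^{-s}-R(s)|}{1-|R(s)|},\qquad \gamma_{\rm lin}=\max_{s\in\overline\Sigma}\gamma(s).
$$
The function $\gamma$ is continuous on $\overline\Sigma$ with $\gamma(0)=0$, and $0<\gamma_{\rm lin}<\infty$.

### 2.1. Parareal algorithm with multistep FPs

Let $J\ge q$, $\Delta T=T/N_c=J\tau$ and $T_n=n\Delta T$. The state at $T_n$ is a vector in $H^q$ whose $i$-th entry, $0\le i\le q-1$, approximates $u(T_n-i\tau)$. The starting vector $\mathbf U_0=(u_0,u_{-1},\dots,u_{1-q})^\top\in H^q$ is arbitrary. The FP $\mathcal F_n:H^q\to H^q$ performs $J$ steps of
$$
\sum_{j=0}^q\alpha_ju_{m-j}+\tau Au_m=\tau f(m\tau,u_m),
$$
starting at $T_n$. The fine solution is defined by $\mathbf U_{n+1}=\mathcal F_n(\mathbf U_n)$.

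For $\mathbf V=(V_0,\dots,V_{q-1})^\top$, the $i$-th entry of the coarse map $\mathcal G_n(\mathbf V)$ is one of the following:
$$
\begin{aligned}
&\text{Type (I), from [1, 2]:}&&G(T_{n+1},T_n,V_0),\\
&\text{Type (II), from [3]:}&&G(T_{n+1}-i\tau,T_n,V_0),\\
&\text{Type (III):}&&G\Big(T_{n+1},T_n,\sum_{j=0}^{q-1}b_jV_j\Big).
\end{aligned}
$$
In the new Type (III), the $b_j$ are the weights of the $q$-step Adams–Bashforth method. They are characterized by
$$
\sum_{j=0}^{q-1}b_j(1-t)^j=\frac{-t}{(1-t)\log(1-t)}+O(t^q),\qquad t\to0. \tag{2.4}
$$
For example, they are $(3,-1)/2$ for $q=2$ and $(23,-16,5)/12$ for $q=3$.

Given an initial guess $(\mathbf U_n^0)$ with $\mathbf U_0^0=\mathbf U_0$, the algorithm computes, for $k\ge1$,
$$
\mathbf U^k_{n+1}=\mathcal G_n(\mathbf U_n^k)+\mathcal F_n(\mathbf U_n^{k-1})-\mathcal G_n(\mathbf U_n^{k-1}),\qquad \mathbf U_0^k=\mathbf U_0. \tag{2.5}
$$
A *coarse initial guess* is the sweep $\mathbf U^0_{n+1}=\mathcal G_n(\mathbf U_n^0)$. For Type (II) we also allow the sweep of Type (I), which is the choice made in [3].

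### 2.2. The convergence factor

Let $z\in\Sigma$ and $s=Jz$. Let $M(z)$ be the companion matrix with first row $-(\alpha_1,\dots,\alpha_q)/(\alpha_0+z)$ and ones on the subdiagonal. Its eigenvalues are the reciprocals of the zeros $\zeta$ of $\alpha(\zeta)+z$, with eigenvectors $(1,\zeta,\dots,\zeta^{q-1})^\top$. The linear parts of $\mathcal F_n$ and $\mathcal G_n$ are
$$
\Phi=M(z)^J,\qquad \Psi=gb^\top,
$$
where

- $g=R(s)\mathbf 1$ and $b=\mathbf e_0$ for Type (I);
- $g=(R(s-iz))_{i=0}^{q-1}$ and $b=\mathbf e_0$ for Type (II);
- $g=R(s)\mathbf 1$ and $b=(b_j)$ for Type (III).

The derivatives of $R$ are bounded on $\Sigma$. In all three cases, therefore,
$$
b^\top\mathbf 1=1,\qquad b^\top g=R(s),\qquad |g-R(s)\mathbf 1|\le C\min\{1,|z|\}\le C\omega(s). \tag{2.6}
$$

Put $D=\Phi-\Psi$. For $z\ne0$ and $|\nu|\le1$ we have $\det(I-\nu\Psi)=1-\nu R(s)\neq0$, so we may set $K(\nu,z)=(I-\nu\Psi)^{-1}D$. We define
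$$
\rho(J)=\sup_{z\in\Sigma\setminus\{0\}}\ \max_{|\nu|\le1}\ \operatorname{spr}K(\nu,z),\qquad
\sigma(J)=\sup_{z\in\Sigma\setminus\{0\}}\operatorname{spr}D(z).
$$
Taking $\nu=0$ shows that $\sigma(J)\le\rho(J)$. We shall see in Section 4 that $\rho(J)$ is always finite and that $\sigma(J)<\rho(J)$ for large $J$.

## 3. Convergence analysis

### 3.1. Recursion derivation

We first separate the principal root of the BDF method. Let $z_0\in(0,1]$ be small. For $|z|\le z_0$, let $\zeta=\zeta(z)$ be the zero of $\alpha+z$ near $1$. Let $\Pi$ be the spectral projection of $M(z)$ for the eigenvalue $1/\zeta$, and let $\varphi=\zeta^{-J}$. For $|z|>z_0$ put $\Pi=0$ and $\varphi=0$. In both cases
$$
\Phi=\varphi\Pi+P,\qquad P:=\Phi(I-\Pi).
$$

**Lemma 3.1.** There are $z_0$ and $\theta\in(0,1)$, depending only on $q$ and $\vartheta$, such that for all $z\in\Sigma$, $J\ge q$ and $j\ge0$,
$$
|M^j|\le C,\qquad |P|\le C\theta^J,\qquad |Pg|\le C\theta^J\omega(s),
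$$
$$
|\varphi|\le e^{-c|s|},\qquad|\varphi-e^{-s}|\le CJ^{-q}\omega(s).
$$

*Proof.* Since $\alpha(\zeta)=-\log\zeta+O((1-\zeta)^{q+1})$, we have $\log\zeta(z)=z+O(z^{q+1})$. Also $\operatorname{Re}z\ge|z|\cos\vartheta$. For small $z_0$ and $|z|\le z_0$ it follows that $|\zeta|^{-1}\le e^{-c|z|}$ and
$$
|\varphi-e^{-s}|\le C|s||z|^qe^{-c|s|}\le CJ^{-q}\omega(s).
$$
For $|z|>z_0$ the same bound follows from $|e^{-s}|\le e^{-cJ}$ and $\omega(s)\ge z_0$.

The matrix $M(I-\Pi)$ is continuous on the compact set $\{|z|\le z_0\}$, and $M$ is continuous on the compact set $\{z\in\overline\Sigma:|z|\ge z_0\}$. By the two facts recalled in Section 2, and because $M(\infty)$ is nilpotent, their spectral radii there are below some $\theta<1$. Cauchy's formula on the circle of radius $\theta$ gives $|M^j(I-\Pi)|\le C\theta^j$. This proves the bounds for $M^j$ and $P$.

For $|z|\le z_0$, the vector $v=(1,\zeta,\dots,\zeta^{q-1})^\top$ satisfies $Pv=0$ and $|v-\mathbf 1|\le C|z|$. By (2.6), $|Pg|=|P(g-R(s)v)|\le C\theta^J\omega(s)$. For $|z|>z_0$ use $\omega(s)\ge z_0$. ∎

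Write $\mathcal F_n(\mathbf V)=\Phi\mathbf V+\phi_n(\mathbf V)$ and $\mathcal G_n(\mathbf V)=\Psi\mathbf V+\psi_n(\mathbf V)$.

**Lemma 3.2.** There is $c_0=c_0(q,\vartheta)>0$ such that the following holds if $L\Delta T\le c_0$. The FP is well defined, $\phi_n$ and $\psi_n$ are Lipschitz continuous with constant $CL\Delta T$, and $\|\phi_n(0)\|+\|\psi_n(0)\|\le C\Delta Tf_0$.

*Proof.* For $\psi_n$ this is Assumption 2. Each BDF step is uniquely solvable by the contraction principle. The state after $j\le J$ steps is
$$
\mathbf u_j=M^j\mathbf V+\tau\sum_{l=1}^jM^{j-l}\mathbf e_0(\alpha_0+\tau A)^{-1}f(T_n+l\tau,\mathbf e_0^\top\mathbf u_l).
$$
Let $\mathbf w_j$ be the states obtained from $\mathbf W$. By Lemma 3.1 and (2.2),
$$
\max_j\|\mathbf u_j-\mathbf w_j\|\le C\|\mathbf V-\mathbf W\|+CL\Delta T\max_j\|\mathbf u_j-\mathbf w_j\|.
$$
For small $c_0$ the last term can be absorbed. Inserting the result in the sum with $j=J$ gives the Lipschitz bound. The bound for $\phi_n(0)$ is obtained in the same way. ∎

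Let $\mathbf E_n^k=\mathbf U_n^k-\mathbf U_n$. Induction on $n$ in (2.5) shows that
$$
\mathbf E_n^k=0\qquad\text{for }k\ge n. \tag{3.1}
$$
For $k\ge1$ we have
$$
\mathbf E^k_{n+1}=\Psi\mathbf E_n^k+D\mathbf E_n^{k-1}+\mathbf r_n^k, \tag{3.2}
$$
where
$$
\mathbf r_n^k=\psi_n(\mathbf U_n^k)-\psi_n(\mathbf U_n^{k-1})+\phi_n(\mathbf U_n^{k-1})-\phi_n(\mathbf U_n).
$$
By Lemma 3.2,
$$
\|\mathbf r_n^k\|\le CL\Delta T\big(\|\mathbf E_n^k\|+\|\mathbf E_n^{k-1}\|\big). \tag{3.3}
$$

We introduce the polynomials $\mathcal E_n(\eta)=\sum_{k\ge0}\mathbf E_n^k\eta^k$ and $\mathcal R_n(\eta)=\sum_{k\ge1}\mathbf r_n^k\eta^k$, together with
$$
Q=Q(\eta)=\Psi+\eta D,\qquad \mathbf d_n=\mathbf E^0_{n+1}-\Psi\mathbf E_n^0 .
$$
Multiplying (3.2) by $\eta^k$ and summing gives $\mathcal E_{n+1}=Q\mathcal E_n+\mathbf d_n+\mathcal R_n$. Since $\mathcal E_0=0$,
$$
\mathcal E_n=\mathcal Z_n+\sum_{m<n}Q^{n-1-m}\mathcal R_m,\qquad \mathcal Z_n:=\sum_{m<n}Q^{n-1-m}\mathbf d_m. \tag{3.4}
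$$

### 3.2. Error estimate

The next lemma is the main step. It uses that $\Psi$ has rank at most one.

**Lemma 3.3.** Let $\varrho\ge\rho(J)$ and $\varrho-\sigma(J)\ge\beta>0$. Then
$$
|Q(\eta)^n|\le C_\beta\qquad\text{for all }z\in\Sigma,\ |\eta|\le1/\varrho,\ n\ge0,
$$
where $C_\beta$ depends only on $\beta$, $q$, $\vartheta$ and $R$.

*Proof.* By continuity we may assume $z\ne0$. We have $|D|\le C$ and $\operatorname{spr}D\le\sigma:=\sigma(J)$. Cramer's rule bounds $(x-D)^{-1}$ on the circle $|x|=\sigma+\beta/2$ in terms of $\beta$. Cauchy's formula then gives $|D^j|\le C_\beta(\sigma+\beta/2)^j$, and so
$$
\sum_{j\ge0}\varrho^{-j}|D^j|\le C_\beta. \tag{3.5}
$$

For $|y|<1/\varrho$ put $B(y)=(I-yD)^{-1}$ and $w(y)=b^\top B(y)g$. For $|\nu|\le1$, computing $\det(I-yD-\nu\Psi)$ in two ways gives
$$
\det(I-yD)\,\big(1-\nu w(y)\big)=\det(I-\nu\Psi)\,\det\big(I-yK(\nu,z)\big).
$$
The right-hand side is nonzero because $|y|\rho(J)<1$. As this holds for all $|\nu|\le1$, we conclude that $|w(y)|<1$.

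Fix $|\eta|\le1/\varrho$. The function $\Theta(\nu)=(1-\nu w(\nu\eta))^{-1}$ is analytic in $|\nu|<1$, with $\Theta(0)=1$ and $\operatorname{Re}\Theta>1/2$. Carathéodory's lemma states that an analytic function on the unit disc with positive real part and value $1$ at the origin has Taylor coefficients of modulus at most $2$. Applied to $2\Theta-1$, it shows that the coefficients of $\Theta$ have modulus at most $1$.

For small $\nu$, the Sherman–Morrison formula gives
$$
\sum_{n\ge0}\nu^nQ^n=(I-\nu\eta D-\nu gb^\top)^{-1}=B(\nu\eta)+\nu\,\Theta(\nu)\,B(\nu\eta)\Psi B(\nu\eta).
$$
By (3.5), the norms of the coefficients of $\nu\mapsto B(\nu\eta)$ have sum at most $C_\beta$. Comparing coefficients yields $|Q^n|\le C_\beta+C_\beta^2|\Psi|$. ∎

**Theorem 3.4.** Let Assumptions 1 and 2 hold, and let $2\le q\le6$, $J\ge q$ and $L\Delta T\le c_0$. Let $\varrho\ge\rho(J)$ and $\varrho-\sigma(J)\ge\beta>0$. There is a constant $C$, depending only on $\beta$, $q$, $\vartheta$, $R$ and $C_G$, such that the following holds for all three types and all $n\le N_c$.

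(i) For every initial guess,
$$
\Big(\sum_{k\ge0}\varrho^{-2k}\|\mathbf E_n^k\|^2\Big)^{1/2}\le Ce^{CLT}\sum_{m=1}^n\|\mathbf E_m^0\|.
$$

(ii) If $\varrho<1$, then for a coarse initial guess,
$$
\Big(\sum_{k\ge0}\varrho^{-2k}\|\mathbf E_n^k\|^2\Big)^{1/2}\le \frac{Ce^{CLT}}{1-\varrho}\big(\|\mathbf U_0\|+Tf_0\big).
$$

In particular, $\|\mathbf E_n^k\|$ is at most $\varrho^k$ times the right-hand side. Every $\varrho>\rho(J)$ is allowed, and so is $\varrho=\rho(J)$ if $\sigma(J)<\rho(J)$.

*Proof.* Let $\|\cdot\|_\varrho$ be the $L^2$ norm of $H^q$-valued functions on the circle $|\eta|=1/\varrho$, with normalized arc length. By Parseval's identity, the left-hand side in (i) and (ii) is $\|\mathcal E_n\|_\varrho$. Since $1/\varrho\le1/\beta$, (3.3) gives $\|\mathcal R_m\|_\varrho\le CL\Delta T\|\mathcal E_m\|_\varrho$.

For fixed $\eta$, the entries of $Q^n$ are rational functions of $z$. By Lemma 3.3 and (2.2), the operators $Q^n$ are bounded on $H^q$, uniformly in $n$ and $\eta$. Hence (3.4) gives
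$$
\|\mathcal E_n\|_\varrho\le\|\mathcal Z_n\|_\varrho+CL\Delta T\sum_{m<n}\|\mathcal E_m\|_\varrho .
$$
By Gronwall's inequality,
$$
\|\mathcal E_n\|_\varrho\le e^{CLT}\max_{m\le n}\|\mathcal Z_m\|_\varrho. \tag{3.6}
$$
Part (i) follows, because $\|\mathbf d_m\|\le\|\mathbf E^0_{m+1}\|+C\|\mathbf E_m^0\|$. We prove (ii) in three steps.

**Step (I).** Write
$$
\mathbf U_{m+1}=\Phi\mathbf U_m+\bar\phi_m,\qquad \mathbf U^0_{m+1}=\Psi_0\mathbf U_m^0+\bar\psi_m,
$$
where $\bar\phi_m$ and $\bar\psi_m$ are the values of the nonlinear parts. Here $\Psi_0=\Psi$, or $\Psi_0=R(s)\mathbf 1\mathbf e_0^\top$ if Type (II) is started with the sweep of Type (I). The powers of $\Phi$ and $\Psi_0$ are uniformly bounded. Lemma 3.2 and Gronwall's inequality give
$$
\max_m\|\mathbf U_m\|+\sum_m\big(\|\bar\phi_m\|+\|\bar\psi_m\|\big)\le\mathcal M:=Ce^{CLT}\big(\|\mathbf U_0\|+Tf_0\big).
$$
Moreover,
$$
\mathbf d_m=(\bar\psi_m-\bar\phi_m)-D\mathbf U_m+(\Psi_0-\Psi)\mathbf U_m^0 .
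$$
The first term contributes at most $C\mathcal M$ to $\|\mathcal Z_n\|_\varrho$.

**Step (II).** We have $\mathbf U_{m+1}-Q\mathbf U_m=(1-\eta)D\mathbf U_m+\bar\phi_m$. Telescoping gives
$$
(1-\eta)\sum_{m<n}Q^{n-1-m}D\mathbf U_m=\mathbf U_n-Q^n\mathbf U_0-\sum_{m<n}Q^{n-1-m}\bar\phi_m.
$$
On the circle, $|1-\eta|\ge1-\varrho$. Thus the second term contributes at most $C\mathcal M/(1-\varrho)$.

**Step (III).** Suppose $\Psi_0\neq\Psi$, and put $Y_n=\sum_{m<n}Q^{n-1-m}(\Psi_0-\Psi)\Psi_0^m$. The third term contributes
$$
Y_n\mathbf U_0+\sum_{l<n}Y_{n-1-l}\bar\psi_l .
$$
For $m\ge1$ we have $(\Psi_0-\Psi)\Psi_0^m=R(s)^m(R(s)\mathbf 1-g)\mathbf e_0^\top$. By Lemma 3.3, (2.6) and (2.3),
$$
|Y_n(z)|\le C+\frac{C\omega(s)}{1-|R(s)|}\le C .
$$
By (2.2), this contribution is at most $C\mathcal M$. Inserting the three bounds in (3.6) proves (ii). ∎

**Corollary 3.5.** Let Assumptions 1 and 2 hold with $\vartheta=0$, and let $L\Delta T\le1$. For the plain parareal algorithm with the exact FP, the estimates of Theorem 3.4 hold with $\varrho=\gamma_{\rm lin}$.

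*Proof.* Take $q=1$, $\Phi=e^{-s}$ and $\Psi=R(s)$. Duhamel's formula gives the conclusion of Lemma 3.2, and the spectral theorem replaces (2.2). Lemma 3.3 is replaced by the inequality $|R(s)+\eta(e^{-s}-R(s))|\le1$ for $|\eta|\le1/\gamma_{\rm lin}$. The rest of the proof is unchanged. ∎

### 3.3. Sharpness

For $f=0$, $H=\mathbb C$ and $\tau A=z$, the errors $\mathbf E_n^k$ do not depend on $N_c$. We may therefore consider them for all $n\ge0$.

**Theorem 3.6.** Let $J\ge q$ and $0<\varrho<\rho(J)$. There are $z\in\Sigma\setminus\{0\}$, $\mathbf U_0\in\mathbb R^q$, $\varrho_1>\varrho$ and $c_1>0$ with the following property. For $f=0$, $\tau A=z$ and a coarse initial guess,
$$
\sum_{n\ge0}|\mathbf E_n^0|<\infty,\qquad \sup_{n\ge0}|\mathbf E_n^k|\ge c_1\varrho_1^k\quad\text{for all }k\ge0.
$$
Hence neither estimate of Theorem 3.4 holds with this $\varrho$ and a constant independent of $A$ and $N_c$.

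*Proof.* The entry $\Phi_{0,q-1}(z)$ is rational. It has a pole of order $J$ at $z=-\alpha_0$, because $\alpha_1\alpha_q\ne0$, so it has only finitely many zeros. By continuity we can choose $z\neq 0$ and $0<|\nu|<1$ such that $\Phi_{0,q-1}(z)\neq0$ and $K=K(\nu,z)$ has an eigenvalue $\mu$ with $|\mu|>\varrho$.

The matrix $\widetilde K=D(I-\nu\Psi)^{-1}$ is similar to $K$. Let $\xi\ne0$ satisfy $\xi^\top\widetilde K=\mu\xi^\top$. Choose $\mathbf U_0=\mathbf e_i$ with $\xi_i\neq0$.

For Type (II) we can take $i\ge1$. Indeed, if $\xi$ were a multiple of $\mathbf e_0$, then $\mathbf e_0^\top D=\mu\mathbf e_0^\top(I-\nu\Psi)$. Since $\mathbf e_0^\top\Psi=R(s)\mathbf e_0^\top$, this would force $\Phi_{0,q-1}=0$. With $i\ge1$ we have $u_0=0$, and the two coarse initial guesses coincide.

In all cases, then, $\mathbf E_n^0=(\Psi^n-\Phi^n)\mathbf U_0$. This sequence is summable because $\operatorname{spr}\Psi<1$ and $\operatorname{spr}\Phi<1$. Put $\widehat{\mathbf E}^k=\sum_n\nu^n\mathbf E_n^k$. By (3.2), $\widehat{\mathbf E}^k=\nu K\widehat{\mathbf E}^{k-1}$. The resolvent identity reads
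$$
(I-\nu\Phi)^{-1}-(I-\nu\Psi)^{-1}=\nu K(I-\nu\Phi)^{-1}=(I-\nu\Phi)^{-1}\nu\widetilde K .
$$
It follows that $(I-\nu\Phi)\widehat{\mathbf E}^k=-(\nu\widetilde K)^{k+1}\mathbf U_0$, and hence
$$
|\xi^\top(I-\nu\Phi)\widehat{\mathbf E}^k|=|\nu\mu|^{k+1}|\xi_i|.
$$
On the other hand, (3.1) gives $|\widehat{\mathbf E}^k|\le|\nu|^{k+1}(1-|\nu|)^{-1}\sup_n|\mathbf E_n^k|$. The claim follows with $\varrho_1=|\mu|$. ∎

## 4. Connection with plain parareal

We now show that, up to an exponentially small error, $\rho(J)$ is determined by a scalar quadratic equation for every $q$. In this section $z\in\Sigma\setminus\{0\}$, $s=Jz$, $|\nu|\le1$ and $R=R(s)$. We put
$$
\Gamma(\nu,s)=\frac{e^{-s}-R}{1-\nu R},\qquad \mu_0=\frac{\varphi-R}{1-\nu R},\qquad
\varepsilon=\frac{\varphi\,(b^\top\Pi g-R)}{1-\nu R}.
$$
Note that $\max_{|\nu|\le1}|\Gamma(\nu,s)|=\gamma(s)$. We also set $\kappa=R$ for Type (I) and $\kappa=R+R'$ for Type (II).

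### 4.1. Preliminary estimates

**Lemma 4.1.** Uniformly in $z$ and $\nu$, we have $\mu_0=\Gamma+O(J^{-q})$ and
$$
\varepsilon=\frac{se^{-s}\kappa(s)}{2J(1-\nu R)}+O(J^{-2})\quad\text{for Types (I) and (II)},\qquad
\varepsilon=O(J^{-q})\quad\text{for Type (III)}.
$$
In particular, $|\mu_0|\le C$ and $|\varepsilon|\le C/J$.

*Proof.* By (2.3), $|1-\nu R|\ge c\,\omega(s)$. The first claim therefore follows from Lemma 3.1. For $|z|>z_0$ we have $\varepsilon=0$ and $|se^{-s}|\le Ce^{-cJ}$, so the other claims hold there.

Let $|z|\le z_0$. Define $\ell\in\mathbb C^q$ through the polynomial
$$
\ell(x)=\sum_{i=0}^{q-1}\ell_ix^i=\frac{\alpha(x)+z}{(x-\zeta)\alpha'(\zeta)} .
$$
Multiplying by $x-\zeta$ and comparing coefficients shows that $\ell^\top M=\zeta^{-1}\ell^\top$. Also $\ell^\top v=\ell(\zeta)=1$, so $\Pi=v\ell^\top$.

Put $t=1-\zeta=-z+O(z^2)$. Since $\alpha(1)=0$ and $z=-\alpha(\zeta)$,
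$$
\ell^\top\mathbf 1=\ell(1)=\frac{\sum_{j=1}^qt^{j-1}/j}{\sum_{j=1}^qt^{j-1}}=-\frac{(1-t)\log(1-t)}{t}+O(t^q)=1+\frac z2+O(z^2).
$$
At $z=0$ we have $\ell(x)=\alpha(x)/(1-x)$, whence $\sum_ii\ell_i=\ell'(1)=-\frac12+O(z)$. For Type (II), $g_i=R-izR'(s)+O(z^2)$. For Type (III), (2.4) gives $(b^\top v)\,\ell(1)=1+O(z^q)$. Consequently
$$
b^\top\Pi g-R=(b^\top v)(\ell^\top g)-R=
\begin{cases}\frac z2\kappa(s)+O(z^2)&\text{for Types (I) and (II)},\\[2pt] O(z^q)&\text{for Type (III)}.\end{cases} \tag{4.1}
$$
Now multiply by $\varphi/(1-\nu R)$. The claims follow from the bound for $\varphi-e^{-s}$ and from $|\varphi z^j|\le J^{-j}|s|^je^{-c|s|}\le CJ^{-j}\omega(s)$ for $1\le j\le q$. ∎

**Lemma 4.2.** Let $\mu_1$ be a root of largest modulus of
$$
p(\mu)=\mu^2-(\mu_0+\nu\varepsilon)\mu+\varepsilon .
$$
For all $J\ge q$, uniformly in $z$ and $\nu$,
$$
\big|\operatorname{spr}K(\nu,z)-|\mu_1|\big|\le C\theta^{J/3}.
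$$
In particular, $\rho(J)\le C$.

*Proof.* Let $|\mu|>2|P|$ and $\mu\neq\varphi$. Since $\Psi=gb^\top$,
$$
\begin{aligned}
(1-\nu R)\det(\mu-K)&=\det\big(\mu-\Phi+(1-\nu\mu)\Psi\big)\\
&=\det(\mu-\Phi)\big(1+(1-\nu\mu)\,b^\top(\mu-\Phi)^{-1}g\big).
\end{aligned}
$$
The splitting $\Phi=\varphi\Pi+P$ gives
$$
\mu\det(\mu-\Phi)=(\mu-\varphi)\det(\mu-P),\qquad
\mu(\mu-\Phi)^{-1}=I+\frac{\varphi}{\mu-\varphi}\Pi+(\mu-P)^{-1}P .
$$
Substituting, we obtain
$$
\frac{\mu^2\det(\mu-K)}{\det(\mu-P)}=p(\mu)+\tilde p(\mu),\qquad
\tilde p(\mu)=\frac{(1-\nu\mu)(\mu-\varphi)}{1-\nu R}\,b^\top(\mu-P)^{-1}Pg .
$$
By continuity this also holds at $\mu=\varphi$. Lemma 3.1 and (2.3) give
$$
|\tilde p(\mu)|\le C\theta^J(1+|\mu|)^2/|\mu| .
$$
The coefficients of $p$ are bounded. Hence the eigenvalues of $K$ and the roots $\mu_1,\mu_2$ of $p$ lie in a fixed disc $|\mu|\le C_1$.

Put $a=C_0\theta^{J/3}$. If $a>1$, the claim follows from this boundedness, so let $a\le1$. For a sufficiently large constant $C_0$ we have $a>2|P|$ and
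$$
|\tilde p(\mu)|\le C\theta^J/a<a^2\qquad\text{for }a\le|\mu|\le C_1+3 .
$$
An eigenvalue $\mu$ with $|\mu|\ge a$ thus satisfies $|p(\mu)|<a^2$, and so lies within distance $a$ of a root of $p$. Therefore $\operatorname{spr}K\le|\mu_1|+a$.

Conversely, suppose $|\mu_1|>4a$. Take the circle about $\mu_1$ of radius $3a$ if $|\mu_1-\mu_2|\le2a$, and of radius $a$ otherwise. On this circle $|p|\ge a^2>|\tilde p|$, and the disc it bounds lies in $|\mu|>a$. By Rouché's theorem the disc contains an eigenvalue of $K$. In every case, then, $\operatorname{spr}K\ge|\mu_1|-4a$. ∎

### 4.2. Behavior for large coarsening factors

Let $S\subset\overline\Sigma$ be the set of maximizers of $\gamma$. The proof below shows that $R$ does not vanish on $S$, so $\nu_s=|R(s)|/R(s)$ is defined there. For Types (I) and (II) we put
$$
c_*=\max_{s\in S}\Big(-\frac{\gamma_{\rm lin}}2\operatorname{Re}\frac{se^{-s}\kappa(s)\,(1-\nu_se^{-s})}{(e^{-s}-R(s))^2}\Big), \tag{4.2}
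$$
where the expression is $0$ at $s=\infty$.

**Theorem 4.3.** Let Assumption 2 hold and let $2\le q\le6$.

(i) For all $J\ge q$, we have $|\rho(J)-\gamma_{\rm lin}|\le C/J$ for Types (I) and (II), and $|\rho(J)-\gamma_{\rm lin}|\le CJ^{-q}$ for Type (III).

(ii) There are $J_0$ and $\beta>0$ such that $\rho(J)-\sigma(J)\ge\beta$ for all $J\ge J_0$.

(iii) For Types (I) and (II), $\rho(J)=\gamma_{\rm lin}+c_*/J+o(1/J)$ as $J\to\infty$.

(iv) For Type (I), $\rho(J)\ge(2J)^{-1/2}-C_q\theta_q^{\,J}$, where $C_q$ and $\theta_q<1$ depend only on $q$ and not on the CP.

*Proof.* **Step (I): $R$ does not vanish on $S$.** Suppose $s_*\in S$ and $R(s_*)=0$. Then $s_*\ne0,\infty$, since $\gamma(s_*)>0$. Along the ray $s=(1+t)s_*$ we have
$$
|e^{-s}-R(s)|\le\gamma_{\rm lin}(1-|R(s)|),
$$
with equality at $t=0$. The left-hand side is differentiable at $t=0$; let $d$ be its derivative. Then $dt\le-\gamma_{\rm lin}|s_*R'(s_*)||t|+o(t)$ for both signs of $t$, which forces $R'(s_*)=0$ and $d=0$. But $R'(s_*)=0$ implies $d=-|e^{-s_*}|\operatorname{Re}s_*\ne0$, a contradiction.

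Since $|e^{-s}-R|=\gamma(1-|R|)$, compactness now gives
$$
\max_{\overline\Sigma}|e^{-s}-R(s)|<\gamma_{\rm lin}. \tag{4.3}
$$

**Step (II): the dominant root.** Let $\mathcal K$ be the set of pairs $(\nu,s)$ with $|\nu|\le1$, $s\in\overline\Sigma\setminus\{0\}$ and $|\Gamma|\ge\gamma_{\rm lin}/2$. This set is compact, because $|\Gamma|\le\gamma(s)\to0$ as $s\to0$.

If $|\mu_1|\ge\gamma_{\rm lin}/8$, the equation $p(\mu_1)=0$ gives
$$
\mu_1=\mu_0+\varepsilon(\nu-1/\mu_1)=\mu_0+O(|\varepsilon|). \tag{4.4}
$$
By Lemmas 4.1 and 4.2 it follows that $\operatorname{spr}K\le\gamma_{\rm lin}/2+C/J$ outside $\mathcal K$.

On $\mathcal K$ we have $2|\mu_1|\ge|\mu_0+\nu\varepsilon|$, so (4.4) applies for large $J$. Substituting (4.4) into itself gives
$$
\operatorname{spr}K=\big|\Gamma+\varepsilon(\nu-1/\Gamma)\big|+O(J^{-q}+|\varepsilon|^2)\qquad\text{on }\mathcal K. \tag{4.5}
$$
Together with Lemma 4.1, these two estimates prove (i) for large $J$. The remaining finitely many $J$ are covered by $\rho(J)\le C$.

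Taking $\nu=0$ in the same estimates gives
$$
\sigma(J)\le\max\Big\{\frac{\gamma_{\rm lin}}2,\ \max_{\overline\Sigma}|e^{-s}-R(s)|\Big\}+\frac CJ .
$$
Part (ii) follows from (4.3) and (i).

**Step (III): the first-order term.** We have $\nu\Gamma-1=-(1-\nu e^{-s})/(1-\nu R)$. By Lemma 4.1, (4.5) therefore becomes
$$
\operatorname{spr}K=|\Gamma|+\frac{F}{J}+O(J^{-2}),\qquad
F=-\frac{|\Gamma|}2\operatorname{Re}\frac{se^{-s}\kappa(s)(1-\nu e^{-s})}{(e^{-s}-R)^2}.
$$
The function $F$ is continuous on $\mathcal K$ and vanishes at $s=\infty$. By continuity, including the points with $s=\infty$ does not change the supremum for large $J$. Passing to convergent subsequences of maximizers (Danskin's argument) gives
$$
\max_{\mathcal K}\Big(|\Gamma|+\frac FJ\Big)=\gamma_{\rm lin}+\frac1J\max\{F:|\Gamma|=\gamma_{\rm lin}\}+o(1/J).
$$
By Step (I), $|\Gamma|=\gamma_{\rm lin}$ holds exactly at the pairs $(\nu_s,s)$ with $s\in S$. This proves (iii).

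**Step (IV): the lower bound.** For Type (I) and $\nu=1$,
$$
\det(\mu-K)=\frac{\det\big(\mu-\Phi(z)+(1-\mu)R(Jz)\mathbf 1\mathbf e_0^\top\big)}{1-R(Jz)} .
$$
At $z=0$ the matrix in the numerator annihilates $\mathbf 1$, so the numerator vanishes. The limit of this monic polynomial as $z\downarrow0$ therefore exists and involves $R$ only through $R(0)$ and $R'(0)$. Hence $\lim_{z\downarrow0}\operatorname{spr}K(1,z)$ is the same for every CP, and it is a lower bound for $\rho(J)$.

We estimate this limit for $R(s)=1/(1+s)$ and $\vartheta=0$. By (4.1), $\varepsilon\to1/(2J)$ as $z\downarrow0$. The product of the roots of $p$ is $\varepsilon$, so $|\mu_1|\ge|\varepsilon|^{1/2}$. Lemma 4.2 now gives (iv). ∎

Theorem 3.4(ii) with $\varrho=\rho(J)$ and Theorem 4.3(i), (ii) yield the estimate announced in the introduction.

**Corollary 4.4.** Let Assumptions 1 and 2 hold, with $\gamma_{\rm lin}<1$. There are $J_1$ and $C$, depending only on $q$, $\vartheta$, $R$ and $C_G$, such that the following holds for $J\ge J_1$ and $L\Delta T\le c_0$. For all three types $\rho(J)<1$, and for a coarse initial guess
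$$
\max_{0\le n\le N_c}\|\mathbf U_n^k-\mathbf U_n\|\le Ce^{CLT}\rho(J)^k\big(\|\mathbf U_0\|+Tf_0\big),\qquad k\ge0.
$$

The hypothesis on $\gamma_{\rm lin}$ is necessary, apart from the borderline case $\gamma_{\rm lin}=1$. If $\gamma_{\rm lin}>1$, then $\rho(J)>1$ for large $J$, and by Theorem 3.6 the worst-case error grows exponentially in $k$.

## 5. Discussion on the convergence properties

In this section $\vartheta=0$.

**The order $1/J$ is exact.** Suppose, as in [3], that $\gamma$ has a unique maximizer $s_0\in(0,\infty)$. For Type (I), (4.2) shows that $c_*$ is nonzero and has the sign of $-R(s_0)$. For Type (II), the condition $\gamma'(s_0)=0$ is equivalent to
$$
(R+R')(s_0)\,(1-\nu_{s_0}e^{-s_0})=R(s_0)-e^{-s_0}.
$$
Substituting in (4.2) gives
$$
c_*=\frac{s_0e^{-s_0}}{2(1-|R(s_0)|)}\operatorname{sign}\big(e^{-s_0}-R(s_0)\big)\ne0 .
$$
For both known corrections, therefore, $|\rho(J)-\gamma_{\rm lin}|$ is of exact order $1/J$. The leading coefficient does not depend on $q$.

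**Backward Euler.** Here $s_0\approx1.7933$ solves $e^s=1+s+s^2$, and $\gamma_{\rm lin}=s_0e^{-s_0}\approx0.2984$. Formula (4.2) gives
$$
c_*^{\rm (I)}=-\frac{\gamma_{\rm lin}(1+s_0)^2}{2s_0^2}\approx-0.362,\qquad
c_*^{\rm (II)}=-\frac{\gamma_{\rm lin}(1+s_0)}{2s_0}\approx-0.232 .
$$
For large $J$ and every $q\le6$, both multistep algorithms thus have a slightly smaller factor than the plain parareal algorithm with exact FP. By Theorem 3.6, any valid majorant $\gamma^\dagger(J)$ is at least $\rho(J)^2$. As an illustration, at $J=120$ the two-term expansions give $\rho^2\approx0.0873$ and $0.0879$, while [3, Table 1] lists $\gamma^\dagger=0.0879$ and $0.0883$.

**Accurate coarse propagators.** By Theorem 4.3(iv), no choice of CP brings the factor of Type (I) appreciably below $(2J)^{-1/2}$. This barrier exceeds $\gamma_{\rm lin}$ as long as $J<1/(2\gamma_{\rm lin}^2)$. For the two Lobatto IIIC propagators of [3], these thresholds are about $75$ and $552$. They agree with the changes of behavior observed there near $J=80$ and $J=550$.

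The barrier comes from the term of order $z$ in (4.1), which Type (III) removes at the cost of one linear combination of $q$ vectors. Since $R$ need not be positive, all our results also apply to the optimized CP of [11], which [3] could treat only experimentally.

## 6. Conclusion

For every zero-stable BDF method with $q\ge2$ and every $J\ge q$, the infimum of the rates valid uniformly in the operator and in the number of coarse intervals is $\rho(J)$. It is the same for linear and for Lipschitz semilinear problems. For large $J$ it is attained, with a constant independent of $J$, and its distance from $\gamma_{\rm lin}$ is described by Theorem 4.3.

Some limitations remain. If $\sigma(J)=\rho(J)$, which can happen for at most finitely many $J$, we obtain every rate above $\rho(J)$ but not the endpoint. The threshold $J_1$ is not made explicit, so for a given small $J$ the condition $\rho(J)<1$ has to be checked from the definition. The nonlinearity is assumed to be globally Lipschitz on $H$. We have not tested Type (III) numerically.
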